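\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\CE{\mathcal{E}}
\def\CQ{\mathcal{Q}}
\def\CH{\mathcal{H}}
\def\gn{\mathfrak{n}}
\def\He{\mathrm{He}}

\begin{document}

\title{Sharp large-sample expansions for data-driven nonlinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data-driven nonlinear expectation values a loss by maximizing its expectation over a statistical model, less a log-likelihood penalty. For convex models we expand this value with a remainder of optimal order, for every exponent and every sublinear level of uncertainty aversion. We deduce a Wilks theorem which needs no least favourable submodels. For Gaussian mixtures with a mixing density bounded below on a compact parameter interval, we also show that every square-integrable linear functional of the maximum likelihood estimator is asymptotically equivalent to the sample mean.
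\end{abstract}

\begin{example}\label{ex:lip}
Let $\CQ$ be the family of $1$-Lipschitz densities on $[0,1]$ with values in $[1/2,2]$. We see $N$ independent draws from some $P\in\CQ$ which satisfies these constraints strictly, and must price a bounded loss $\phi(X)$ on a further draw. Write $\alpha(Q)$ for the amount by which the log-likelihood of $Q$ falls short of its maximum over $\CQ$. Cohen \cite{Cohen} proposes the price
\[\CE=\sup_{Q\in\CQ}\big\{E_Q[\phi(X)]-\alpha(Q)/k\big\},\]
where $k$ measures aversion to uncertainty. His main nonparametric result \cite[Theorem 2]{Cohen} states that, for $k=o(N)$ and $\sigma^2=\mathrm{Var}_P(\phi(X))$,
\begin{equation}\label{eq:old}
\CE\le E_P[\phi(X)]+\frac{k\sigma^2}{2N}+O\Big(\frac{k^2}{N^2}\Big)+O_P\Big(\frac{N^{1/2}}{k}\Big),
\end{equation}
with equality if $\CQ$ contains a certain tilt of $P$.

The variance term in \eqref{eq:old} exceeds the remainder only when $k\gg N^{3/4}$. At the natural scale $k=N^{1/2}$, where the charge for uncertainty is comparable with the sampling error, the remainder does not tend to zero. We shall see that, for Lipschitz $\phi$ and every $k=o(N)$,
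\[\CE=\frac1N\sum_{n=1}^N\phi(X_n)+\frac{k\sigma^2}{2N}+O_P\Big(\frac{k^2}{N^2}+N^{-2/3}\Big).\]
If $\phi$ is merely bounded, $\CE$ still exceeds the maximum likelihood estimate by $(1+o_P(1))k\sigma^2/(2N)$ as soon as $k\gg N^{1/3}$.
\end{example}

Only two features of this example matter: the family is convex, and its likelihood ratio statistic and Hellinger error are controlled at a known rate, here $a_N=N^{1/3}$. For every such family, Theorem \ref{thm:main} replaces the remainder $N^{1/2}/k$ by $a_N/N$, once the expansion is suitably centred. The hypothesis of \cite{Cohen} implies ours with $a_N=N^{1/2}$. Theorem \ref{thm:sharp} shows that $a_N/N$ is the optimal order, and that without convexity the exponent $1/2$ in \eqref{eq:old} cannot be lowered.

Related expansions are known in several settings. When one reweights the sample instead of using a model, they belong to the theory of empirical likelihood (Owen \cite{Owen}) and robust optimization (Gotoh, Kim and Lim \cite{GKL}, Lam \cite{Lam}, Duchi, Glynn and Namkoong \cite{DGN}). For general models, Murphy and van der Vaart \cite{MV97,MV00} expand the profile likelihood. They need approximately least favourable submodels through the points near $P$, with Donsker and no-bias conditions. The obvious submodels are unavailable in Example \ref{ex:lip}, since a tilt of the estimator typically violates the constraints. For the estimator itself, equivalence with the sample mean was studied by van de Geer \cite{vdG97} in mixture models, by Nickl \cite{Nickl} in Sobolev balls and by S\"ohl \cite{Sohl} for monotone densities. These works use the entropy of the model and regularity of $\phi$. The last two also give uniformity in $\phi$, which we do not pursue. Our theorem assumes no entropy bound, Donsker property or bound on likelihood ratios, and it identifies the charge for uncertainty even when the estimator is not $\sqrt N$-consistent.

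One would like to centre the expansion at the sample mean for \emph{every} bounded loss. We shall show that this is false in general, but true for a class of Gaussian mixtures (Theorem \ref{thm:mix}). Zhang and Volgushev \cite[Section 2.3.1]{ZV} ask whether the theorem of Lambert and Tierney \cite{LT} on Poisson mixtures has a Gaussian analogue. Theorem \ref{thm:mix} provides one in dimension one.

We begin by relating penalties to likelihood ratios. We then give the large-sample theory, first for convex families and then for Gaussian mixtures, and end with the counterexamples.

\section{Penalties and likelihood}

Let $\CQ$ be a family of probability measures $Q$ with given densities $q$ relative to a common measure. We call $\CQ$ convex if this set of densities is convex. The observations $X_1,\dots,X_N$ are iid from $P\in\CQ$, and $P_N$ is their empirical measure. We write $Q\phi$ for $E_Q[\phi(X)]$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P)$. Probabilities are outer probabilities where necessary.

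\begin{definition}[\cite{Cohen}]
Put $r_Q=q/p$, $\ell(Q)=\sum_n\log r_Q(X_n)$ and $\alpha(Q)=\sup_{\CQ}\ell-\ell(Q)$. For $k>0$ and $\gamma\in[1,\infty]$, the DR-expectation is
\[\CE^{k,\gamma}(\phi)=\sup_{Q\in\CQ}\big\{Q\phi-(\alpha(Q)/k)^\gamma\big\},\]
where $x^\infty$ means $0$ for $x\le1$ and $\infty$ for $x>1$.
\end{definition}

As in \cite{Cohen}, we suppose that a maximum likelihood estimator (MLE) $\hat Q$ exists. Distance from $P$ will be measured by
\[\Delta(Q)=\int\frac{(q-p)^2}{q+p},\]
which lies between $\int(\sqrt q-\sqrt p)^2$ and twice this quantity.

\begin{definition}
Let $1\le a_N=o(N)$. The family $\CQ$ has \emph{rate $a_N$} at $P$ if
\[\alpha(P)=O_P(a_N)\qquad\text{and}\qquad\sup_{Q\in\CQ}\frac{N\Delta(Q)}{a_N+\alpha(Q)}=O_P(1).\]
We then write $\epsilon_N=(a_N/N)^{1/2}$ and $e(Q)=(a_N+\alpha(Q))/N$.
\end{definition}

\begin{remark}\label{rem:rate}
Since $\ell(Q)=\alpha(P)-\alpha(Q)$, it is sufficient that, for some $c>0$,
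\begin{equation}\label{eq:suff}
\sup_Q\{\ell(Q)+cN\Delta(Q)\}=O_P(a_N).
\end{equation}
The hypothesis used in \cite{Cohen} is that $\CQ$ is a `GCD class', meaning that $\sup_Q|\alpha(Q)/N-D_{\mathrm{KL}}(P\|Q)|=O_P(N^{-1/2})$ for each $P\in\CQ$. As $D_{\mathrm{KL}}\ge\Delta/2$, a GCD class has rate $N^{1/2}$.

Better rates are often known. Let $N_{[\,]}$ denote Hellinger bracketing numbers. The maximal inequality \cite[Theorem 3.4.4]{VW} and the usual peeling argument give \eqref{eq:suff} whenever
\[\int_0^{\epsilon_N}\sqrt{1+\log N_{[\,]}(u,\CQ)}\,du=O(\sqrt N\epsilon_N^2).\]
For the $\rho$-H\"older families of \cite[Lemma 2]{Cohen} this gives $a_N=N^{1/(2\rho+1)}$.
\end{remark}

From now on, $Y\lesssim Z$ means that $Y\le M_NZ$, where $M_N=O_P(1)$ depends neither on $Q$ nor on the parameter $t$ used below. Terms $O_P(Z)$ are uniform in the same sense. Put $v_Q=(q-p)/(q+p)\in[-1,1]$, with $0/0=0$. From $q-p=2pv_Q+(q-p)v_Q$ we obtain, for bounded $\psi$,
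\begin{equation}\label{eq:v}
\begin{gathered}
Pv_Q=-\Delta(Q)/2,\qquad Pv_Q^2\le\Delta(Q),\\
|Q\psi-P\psi-2P(\psi v_Q)|\le\|\psi\|_\infty\Delta(Q).
\end{gathered}
\end{equation}
The next lemma lets us read off $Q\psi$ from the values of $q$ at the observations.

\begin{lemma}\label{lem:lin}
Let $\CQ$ be convex with rate $a_N$. Let $\psi$ be a deterministic function, possibly depending on $N$, with $P\psi=0$ and $|\psi|\le1$. Then
\[P_N|\log r_Q-2v_Q|\lesssim e(Q),\qquad|Q\psi-2P_N(\psi v_Q)|\lesssim e(Q).\]
\end{lemma}

The proof, given in the Appendix, is a one-sided variant of symmetrization. If the second bound failed, redrawing each observation with a probability depending on $\psi$ would produce a sample from $P$ whose likelihood ratio statistic is too large.

Now fix a bounded $\phi$ with $\sigma^2=\mathrm{Var}_P(\phi)>0$. The charge for uncertainty will turn out to be
\begin{equation}\label{eq:pi}
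\pi=\max_{x\ge0}\Big\{\sigma\sqrt{2x}-\Big(\frac{Nx}{k}\Big)^\gamma\Big\}=(2\gamma-1)\Big(\frac{k\sigma^2}{2\gamma^2N}\Big)^{\frac{\gamma}{2\gamma-1}}.
\end{equation}
This is $k\sigma^2/(2N)$ for $\gamma=1$, and is read as $\sigma\sqrt{2k/N}$ for $\gamma=\infty$. Convexity reduces every exponent to the case $\gamma=1$.

\begin{lemma}\label{lem:gamma}
Let $\CQ$ be convex, put $U(t)=\CE^{Nt,1}(\phi)$ and let $m$ be real. If $U(t)\le m+t\sigma^2/2$ for all $t\in(0,4\pi/\sigma^2]$, then $\CE^{k,\gamma}(\phi)\le m+\pi$. The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
Put $g(x)=(Nx/k)^\gamma$, let $x_*>0$ be the maximizer in \eqref{eq:pi}, and set $t_*=\sqrt{2x_*}/\sigma$. Then $1/t_*$ is a subgradient of $g$ at $x_*$, and
\[\pi=\sigma^2t_*-g(x_*)=\big(1-\tfrac1{2\gamma}\big)\sigma^2t_*.\]
In particular $2t_*\le4\pi/\sigma^2$. The subgradient inequality gives $\CE^{k,\gamma}(\phi)\le U(t_*)+x_*/t_*-g(x_*)\le m+\pi$.

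For the reverse statement, $V(x)=\sup\{Q\phi:\alpha(Q)\le Nx\}$ is concave and nondecreasing. It has a supergradient $\mu\ge0$ at $x_*$, so $Q\phi\le V(x_*)+\mu(\alpha(Q)/N-x_*)$ whenever $\alpha(Q)<\infty$. If $t=1/\mu\le2t_*$, then
\[V(x_*)\ge U(t)+x_*/t\ge m+t\sigma^2/2+x_*/t\ge m+\sigma^2t_*.\]
Otherwise $V(x_*)\ge U(2t_*)\ge m+\sigma^2t_*$. In both cases $\CE^{k,\gamma}(\phi)\ge V(x_*)-g(x_*)\ge m+\pi$.
\end{proof}

\section{Large-sample theory}

\subsection{Results for convex families}

As in \eqref{eq:old}, a lower bound requires some freedom to tilt $P$ within the model.

\begin{definition}
A pair $(h,b)$, with $b>0$, is \emph{admissible} if $|h|\le b$ and $(1+h/b)p$ is a density in $\CQ$. Let $\CH$ be the set of $h$ such that $(h,b)$ and $(-h,b)$ are admissible for some $b$, and let $\overline\CH$ be its closure in $L^2(P)$. Put $\kappa=\kappa_++\kappa_-$, where
\[\kappa_\pm(s)=\inf\big\{\|\pm(\phi-P\phi)-h\|+bs:(h,b)\text{ admissible}\big\}.\]
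\end{definition}

These notions involve tilts of $P$ alone. In Example \ref{ex:lip}, $\CH$ consists of the centred Lipschitz functions, so $\overline\CH$ contains every centred bounded function.

\begin{theorem}\label{thm:main}
Let $\CQ$ be convex with rate $a_N$ at $P$, and let $\phi$ be bounded and measurable with $\sigma^2>0$. Let $\gamma\in[1,\infty]$ and $0<k_N=o(N)$, and define $\pi_N$ by \eqref{eq:pi}.
\begin{enumerate}[(i)]
\item Without further assumptions,
\[0\le\CE^{k_N,\gamma}(\phi)-\hat Q\phi\le\pi_N+O_P(\pi_N^2+a_N/N).\]
\item If $\phi-P\phi\in\overline\CH$ and $N\pi_N/a_N\to\infty$, then
\[\CE^{k_N,\gamma}(\phi)=\hat Q\phi+\pi_N(1+o_P(1)).\]
\item If $\phi-P\phi\in\CH$, then $\hat Q\phi=P_N\phi+O_P(a_N/N)$ and
\[\CE^{k_N,\gamma}(\phi)=P_N\phi+\pi_N+O_P(\pi_N^2+a_N/N).\]
For general $\phi$, these two expansions hold with remainder $O_P(s_N^2+s_N\kappa(s_N))$, where $s_N=\epsilon_N$ in the first and $s_N=\epsilon_N+\pi_N$ in the second.
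\end{enumerate}
\end{theorem}

\begin{remark}
For a convex GCD class and $\phi-P\phi\in\CH$, part (iii) gives equality in \eqref{eq:old} with remainder $O_P(k^2/N^2+N^{-1/2})$. The condition for equality in \cite{Cohen} uses the curved tilts $p/(\lambda-t\phi)$ instead. If these lie in $\CQ$ for all small $|t|$, taking $b=1/|t|=s^{-1/2}$ gives $\kappa(s)=O(\sqrt s)$. In a convex GCD class the variance term then dominates the remainder for $k\gg N^{5/8}$.
\end{remark}

\begin{proof}
We may assume $P\phi=0$. For $t\ge0$ put $s=\epsilon_N+t$ and
\[F(t)=\sup_Q\{P_N\log r_Q+tQ\phi\}.\]
Let $Q_t$ be a maximizer\footnote{If there is none, take a maximizing sequence along which $r_Q(X_1),\dots,r_Q(X_N)$, $\Delta(Q)$ and the finitely many expectations used below converge, and read all symbols as limits. The $r_Q(X_n)$ are bounded, since $\prod_n\frac12(1+r_Q(X_n))\le e^{\alpha(P)}$, and their limits are positive, since $F(t)\ge0$. Every inequality we use passes to the limit.}, with $Q_0=\hat Q$, and write $r_t,v_t$ for $r_{Q_t},v_{Q_t}$. The convex function $F$ has subgradient $Q_t\phi$ at $t$, so
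\begin{equation}\label{eq:int}
U(t)=\frac{F(t)-F(0)}t=\frac1t\int_0^tQ_u\phi\,du.
\end{equation}
By Lemma \ref{lem:gamma}, it is enough to estimate $Q_t\phi$ uniformly for $0\le t\le4\pi_N/\sigma^2$. We shall use $N^{-1/2}\le s$ without comment.

Comparison with $P$ gives $F(t)\ge0$, that is, $\alpha(Q_t)/N\le\alpha(P)/N+tQ_t\phi$. Also $|Q_t\phi|\le\|\phi\|_\infty\sqrt{2\Delta(Q_t)}\lesssim\sqrt{e(Q_t)}$. Hence $e(Q_t)\lesssim\epsilon_N^2+t\sqrt{e(Q_t)}$, and so
\begin{equation}\label{eq:size}
e(Q_t)+\Delta(Q_t)+F(t)\lesssim s^2.
\end{equation}
Differentiating the objective along the segment from $Q_t$ to any $Q\in\CQ$ gives
\begin{equation}\label{eq:foc}
P_N(r_Q/r_t)-1\le t(Q_t\phi-Q\phi).
\end{equation}

We first prove (i). For $t>0$, put $\delta=Q_t\phi-Q_0\phi$ and $d=2(v_t-v_0)$. Since $1+r\ge2\sqrt r$,
\[d^2=\frac{16(r_t-r_0)^2}{(1+r_t)^2(1+r_0)^2}\le\frac{r_t}{r_0}+\frac{r_0}{r_t}-2\]
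at the observations. Adding \eqref{eq:foc} at $t$ with $Q=Q_0$ to \eqref{eq:foc} at $0$ with $Q=Q_t$, we obtain
\begin{equation}\label{eq:firm}
P_Nd^2\le t\delta.
\end{equation}
Lemma \ref{lem:lin}, \eqref{eq:size} and the Cauchy--Schwarz inequality now give
\[\delta=P_N(\phi d)+O_P(s^2)\le\sqrt{t\delta P_N\phi^2}+O_P(s^2)\le\tfrac12(\delta+tP_N\phi^2)+O_P(s^2).\]
As $P_N\phi^2=\sigma^2+O_P(N^{-1/2})$, we have $\delta\le t\sigma^2+O_P(s^2)$. The upper bound in (i) follows from \eqref{eq:int} and Lemma \ref{lem:gamma}. The lower bound holds because $\alpha(\hat Q)=0$.

Next we apply \eqref{eq:foc} to tilts of $P$, a device due to Nickl \cite{Nickl} in the case $t=0$. Put $A=1-P_N(1/r_t)+tQ_t\phi$. Taking $Q=P$ in \eqref{eq:foc} shows that $A\ge0$. On the other hand,
\[F(t)-A=P_N(\log r_t-1+1/r_t)\]
has a nonnegative integrand. Both $A$ and this average therefore lie in $[0,F(t)]$. By \eqref{eq:size} and Lemma \ref{lem:lin},
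\[A\lesssim s^2,\qquad P_N|1/r_t-1+2v_t|\lesssim s^2.\]
Let $(h,b)$ be a deterministic admissible pair, possibly depending on $N$, and note that $Ph=0$. For the density $(1+h/b)p$, inequality \eqref{eq:foc} reads $P_N(h/r_t)+tP(h\phi)\le bA$. Lemma \ref{lem:lin}, applied to $h/b$, gives
\[P_N(h/r_t)=P_Nh-2P_N(hv_t)+O_P(bs^2)=P_Nh-Q_th+O_P(bs^2).\]
Consequently
\begin{equation}\label{eq:key}
Q_th\ge P_Nh+tP(h\phi)-O_P(bs^2).
\end{equation}

To prove (ii), fix $h\in\CH$. Applying \eqref{eq:key} to $\pm h$, at $t$ and at $0$, and using Lemma \ref{lem:lin}, we find $P_N(hd)=tP(h\phi)+O_P(s^2)$. Since $d^2\ge2thd-t^2h^2$, \eqref{eq:firm} yields
\[\delta\ge2P_N(hd)-tP_Nh^2=t\big(\sigma^2-\|\phi-h\|^2\big)+O_P(s^2).\]
By \eqref{eq:int} and Lemma \ref{lem:gamma},
\[\CE^{k_N,\gamma}(\phi)-\hat Q\phi\ge\pi_N\big(1-2\|\phi-h\|^2/\sigma^2\big)-O_P(\pi_N^2+a_N/N).\]
The last term is $o_P(\pi_N)$, and $\|\phi-h\|$ can be made arbitrarily small. Together with (i), this proves (ii).

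For (iii), choose an admissible pair with $\|\phi-h\|+bs_N\le\kappa_+(s_N)+s_N$. By \eqref{eq:v}, \eqref{eq:size} and Chebyshev's inequality,
\[|Q_t(\phi-h)|+|P_N(\phi-h)|+t|P((\phi-h)\phi)|\lesssim s\|\phi-h\|+(1+b)s^2.\]
Thus \eqref{eq:key} gives, uniformly for $t=O(s_N)$,
\[Q_t\phi\ge P_N\phi+t\sigma^2-O_P\big(s_N^2+s_N\kappa_+(s_N)\big).\]
A pair approximating $-\phi$ gives the opposite inequality, with $\kappa_-$. Taking $t=0$ proves the expansion of $\hat Q\phi$, and \eqref{eq:int} with Lemma \ref{lem:gamma} proves the other. If $\phi\in\CH$ then $\kappa(s)=O(s)$, which completes the proof.
\end{proof}

For $\gamma=\infty$ and fixed $k$, the theorem describes the likelihood interval
\[\mathcal I_N=\big[-\CE^{k,\infty}(-\phi),\ \CE^{k,\infty}(\phi)\big].\]

\begin{corollary}\label{cor:wilks}
In the setting of Theorem \ref{thm:main}, suppose $a_N=o(N^{1/2})$ and $\phi-P\phi\in\overline\CH$. Then $\mathcal I_N$ has endpoints $\hat Q\phi\pm\sigma\sqrt{2k/N}+o_P(N^{-1/2})$. If also $\hat Q\phi=P_N\phi+o_P(N^{-1/2})$, then the probability that $P\phi\in\mathcal I_N$ tends to $F_{\chi^2_1}(2k)$, and
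\begin{equation}\label{eq:wilks}
2\inf\{\alpha(Q):Q\phi=P\phi\}\to\chi^2_1\quad\text{in distribution}.
\end{equation}
The additional condition holds if $\phi-P\phi\in\CH$, or if $\epsilon_N\kappa(\epsilon_N)=o(N^{-1/2})$.
\end{corollary}
\begin{proof}
The endpoints come from (ii), applied to $\pm\phi$, and the coverage from the central limit theorem. By convexity, the infimum in \eqref{eq:wilks} is at most $k$ when $P\phi$ is interior to $\mathcal I_N$. It is at least $k$ when $P\phi\notin\mathcal I_N$. This proves \eqref{eq:wilks}. The last statement follows from (iii).
\end{proof}

\subsection{Results for Gaussian mixtures}

Let $\gn$ be the standard normal density, and let $\CQ$ consist of the densities $\int\gn(x-u)\,dG(u)$, where $G$ is any probability measure on $\Theta=[-R,R]$. We assume that the mixing distribution $G_0$ of $P$ satisfies $G_0(du)\ge c\,du$ on $\Theta$ for some $c>0$. Here no regularity of the loss is needed.

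\begin{theorem}\label{thm:mix}
For every $\phi\in L^2(P)$,
\[\hat Q\phi=P_N\phi+o_P(N^{-1/2}).\]
If $\phi$ is bounded and $\sigma^2>0$, then \eqref{eq:wilks} holds and, for all $\gamma\in[1,\infty]$ and $0<k_N=o(N)$,
\[\CE^{k_N,\gamma}(\phi)=P_N\phi+\pi_N+o_P(\pi_N+N^{-1/2}).\]
\end{theorem}

The idea is that, apart from a bounded number of directions, each direction in $L^2(P)$ is either unconstrained at the scale $N^{-1/2}$ or too narrow to matter. We need two lemmas, both proved in the Appendix. Write $f_Q=r_Q-1$.

\begin{lemma}\label{lem:quad}
The family $\CQ$ has rate $N^{1/10}$ at $P$, and $\|f_{\hat Q}\|\le N^{-9/20}$ with probability tending to one. Uniformly over $\|f_Q\|\le N^{-9/20}$,
\[\ell(Q)/N=P_Nf_Q-\|f_Q\|^2/2+o_P(1/N).\]
\end{lemma}

Define $T:L^2(P)\to L^2(\Theta,du)$ by $T\psi(u)=\int\psi(x)\gn(x-u)\,dx$. Its adjoint is $T^*g=(\gn*g)/p$. Put $L(x)=\max\{1,\lceil\log(1/x)\rceil\}$.

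\begin{lemma}\label{lem:svd}
The operator $T$ is compact and injective. Let $Tw_j=\lambda_jg_j$, $T^*g_j=\lambda_jw_j$ be its singular value decomposition, with $\lambda_1\ge\lambda_2\ge\cdots$. Then, for a constant $C$,
\[\|g_j\|_\infty\le CL(\lambda_j),\qquad\lambda_{j+1}\le C\lambda_jL(\lambda_j)^{-1/4}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Let $J$ and $J'$ count the singular values above $N^{-1/2}\log^4N$ and $N^{-1/2}/\log N$ respectively. By Lemma \ref{lem:svd}, the $\lambda_j$ eventually decay at least geometrically, and each step between these two levels gains a factor $O(\log^{-1/4}N)$. Therefore
\begin{equation}\label{eq:window}
J=O(\log N),\qquad J'-J=O(1),\qquad\sum_{j>J'}\lambda_jL(\lambda_j)=O(N^{-1/2}).
\end{equation}
Let $W$ and $W'$ be the spaces of centred functions in $\mathrm{span}(w_1,\dots,w_J)$ and $\mathrm{span}(1,w_1,\dots,w_{J'})$. Define $z\in W$ by $\langle z,w\rangle=P_Nw$ for all $w\in W$, so that $E\|z\|^2\le J/N$.

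We claim that $(1+z)p$ belongs to $\CQ$ with probability tending to one. Indeed $z=T^*g$ for $g=\sum_{j\le J}\langle z,w_j\rangle g_j/\lambda_j$. We have $\int g=Pz=0$ and
\[\|g\|_\infty\le C\sqrt J\,\|z\|\,N^{1/2}\log^{-3}N=o_P(1),\]
so $G_0+g\,du$ is a probability measure with probability tending to one.

Write $f=f_{\hat Q}=f_1+f_2+f_3$, with $f_1\in W$, $f_2\in W'\ominus W$ and $f_3\perp W'$. Then $P_Nf_1=\langle z,f\rangle$. As $W'\ominus W$ has bounded dimension,
\[|P_Nf_2|\lesssim N^{-1/2}\|f_2\|\le N^{-1/2}\|f-z\|.\]
Let $\tilde w_j$ be the component of $w_j$ orthogonal to $1$ and $W'$. Then\footnote{Almost surely, this identity holds at the observations for all $G$ at once. It does so for a countable dense set of $G$, and both sides are weakly continuous in $G$ wherever $\sum_j\lambda_jL(\lambda_j)|\tilde w_j|<\infty$.} $f_3=\sum_{j>J'}\langle f,w_j\rangle\tilde w_j$. For every $Q\in\CQ$,
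\[|\langle f_Q,w_j\rangle|=\Big|\lambda_j\int g_j\,d(G-G_0)\Big|\le2C\lambda_jL(\lambda_j).\]
Since $E|P_N\tilde w_j|\le N^{-1/2}$, \eqref{eq:window} gives $P_Nf_3=O_P(1/N)$. Comparing the likelihoods of $\hat Q$ and $(1+z)p$ by Lemma \ref{lem:quad}, we obtain
\[0\le-\tfrac12\|f-z\|^2+P_Nf_2+P_Nf_3+o_P(1/N).\]
It follows that $\|f-z\|=O_P(N^{-1/2})$.

The space $\CH$ contains $T^*g$ for every bounded $g$ with $\int g=0$. If $\psi$ is orthogonal to all of these, then $T\psi$ is constant, so $\psi$ is constant by injectivity. Hence $\overline\CH$ contains every centred function in $L^2(P)$. Assume $P\phi=0$, take $h\in\CH$ and put $\psi=\phi-h$. Writing $\psi_W$ for the projection of $\psi$ on $W$,
\[(\hat Q-P_N)\phi=(\hat Q-P_N)h+\langle f-z,\psi\rangle-P_N(\psi-\psi_W).\]
The first term is $O_P(N^{-9/10})$ by Theorem \ref{thm:main}(iii). The second is at most $\|f-z\|\|\psi\|$ in size, and the third has second moment at most $\|\psi\|^2/N$. As $\|\psi\|$ is arbitrarily small, the first statement follows.

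Corollary \ref{cor:wilks} now gives \eqref{eq:wilks}. The last expansion follows from Theorem \ref{thm:main}(ii) along those $N$ with $\pi_N\ge N^{-3/4}$, and from part (i) along the others.
\end{proof}

\section{Sharpness and models}

We now ask whether the remainder can be reduced, whether convexity can be dropped, and whether $\hat Q\phi$ can always be replaced by $P_N\phi$ in Theorem \ref{thm:main}(ii). Each answer is negative. Below, $c$ denotes small positive constants.

\begin{theorem}\label{thm:sharp}
For each $\beta\in(0,1)$ there are a measure $P$, a bounded $\phi$ with $P\phi=0$ and $\sigma^2>0$, and families $\CQ_1,\CQ_2$ of rate $N^\beta$ at $P$, which are GCD classes if $\beta<1/2$, with the following properties.
\begin{enumerate}[(i)]
\item $\CQ_1$ is convex and $\phi\in\CH$. For $\gamma=1$ and some $k_N=O(N^\beta)$, the difference $\CE^{k_N,1}(\phi)-P_N\phi-\pi_N$ is not $o_P(N^{\beta-1})$. If $\beta\ge1/2$, then \eqref{eq:wilks} fails.
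\item $\CQ_2$ contains the densities $(1+t\phi)p$ and $p/(\lambda-t\phi)$ for all small $|t|$. Nevertheless, with probability tending to one, $\CE^{k,1}(\phi)=0$ for all $k\le cN^{(1+\beta)/2}$.
\end{enumerate}
There are also a convex GCD class $\CQ_3$ of rate $N^{2/5}$ and a bounded $\phi\in\overline\CH$ for which $\hat Q\phi-P\phi\ge cN^{-2/5}$ with probability tending to one. The coverage of $\mathcal I_N$ then tends to zero.
\end{theorem}

\begin{remark}
At $k=cN^{(1+\beta)/2}$, the error in \eqref{eq:old} for $\CQ_2$ has order $N^\beta/k$. Letting $\beta\uparrow1/2$, we see that under the hypotheses of \cite{Cohen} neither the exponent $1/2$ in the remainder nor the exponent $3/4$ in the range of $k$ can be reduced.
\end{remark}

\begin{proof}
The sample space consists of pairs $(j,y)$, with $j\ge0$ an integer and $y=\pm1$. Let $P(j,y)=m_j/2$, where $m_0=1/2$ and $m_j$ is proportional to $j^{-1/\beta}$ for $j\ge1$. For a sequence $\theta$ with $|\theta_j|\le B_j\le1/2$, let $Q^\theta$ have likelihood ratio $1+y\theta_j$. Write $n_j$ for the number of observations in cell $j$, and $S_j$ for the sum of their signs.

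We first find the rate of this family. Since $\log(1+x)\le x-x^2/4$ for $|x|\le1/2$, and $\Delta(Q^\theta)\le\sum m_j\theta_j^2$, the quantity $\ell(Q^\theta)+N\Delta(Q^\theta)/16$ is at most
\[\sum_j\Big(\min\Big\{\frac{2S_j^2}{n_j},B_j|S_j|\Big\}+\frac{Nm_jB_j^2}{16}I_{\{n_j<Nm_j/2\}}\Big).\]
Taking expectations, with Chebyshev's inequality for the last term, gives \eqref{eq:suff} with
\begin{equation}\label{eq:box}
a_N\asymp\sum_j\min\{1,Nm_j,B_j\sqrt{Nm_j}\}=O(N^\beta).
\end{equation}
Under any member $P'$ of the family, $\sup_Q|(P_N-P')\log(q/p')|$ is at most a constant times $\sum_{j,y}B_j|(P_N-P')(j,y)|$. The supremum in the definition of a GCD class is at most twice this. So the family is a GCD class if $\sum B_j\sqrt{m_j}<\infty$, and in particular if $\beta<1/2$.

Let $M$ count the $j\ge1$ with $n_j=1$. Then $EM=\sum_{j\ge1}Nm_j(1-m_j)^{N-1}\asymp N^\beta$. Also $M=\sum_{j\ge1}I_{\{n_j\ge1\}}-\sum_{j\ge1}I_{\{n_j\ge2\}}$. Each sum has negatively correlated terms, hence variance $O(N^\beta)$. Thus $M/EM\to1$ in probability.

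For (i), take $\phi(j,y)=yI_{\{j=0\}}$, so that $Q^\theta\phi=\theta_0/2$ and $P_N\phi=S_0/N$, and let
\[\CQ_1=\Big\{Q^\theta:|\theta_0|+\sup_{j\ge1}|\theta_j|\le1/2\Big\}.\]
The profile log-likelihood of $\theta_0$ is $l(\theta_0)+K(1/2-|\theta_0|)$. Here $l$ is the contribution of cell $0$, and $K(u)$ is the maximal contribution of the other cells subject to $|\theta_j|\le u$. We have $l'(x)=(S_0-n_0x)/(1-x^2)$ and $l''\le-4n_0/9$. The function $K$ is concave, and $K(u)-M\log(1+u)$ is nondecreasing, so $K$ has slope at least $2M/3$.

Suppose $\beta\le1/2$, and take $k_N=1$. Strong concavity of the profile gives $\CE^{1,1}(\phi)=\hat Q\phi+O_P(1/N)$. If $\hat\theta_0>0$, then $l'(\hat\theta_0)\ge2M/3$, so $n_0\hat\theta_0\le S_0-M/2$. The event $S_0\ge M$ has probability bounded away from zero, and on it
\[\hat Q\phi\le\frac{S_0-M/2}{2n_0}=P_N\phi-\frac{M}{4n_0}+O_P(1/N).\]
This proves the claim about the remainder for $\beta\le1/2$.

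Suppose $\beta\ge1/2$. The event $|S_0|\le M/3$ has probability bounded away from zero, and tending to one if $\beta>1/2$. On it, $l(\theta_0)\le S_0\theta_0$ gives $\hat\theta_0=0$ and $\alpha(Q^\theta)\ge M|\theta_0|/3$. The statistic in \eqref{eq:wilks} is then exactly zero, so \eqref{eq:wilks} fails. Moreover $\CE^{k,1}(\phi)=0$ for $k\le2M/3$. For $\beta>1/2$ and $k_N=cN^\beta$, the remainder is therefore $-P_N\phi-\pi_N$, which has exact order $N^{\beta-1}$.

For (ii), keep the same $\phi$. Let $\mathcal T$ be the family of laws whose likelihood ratio is a function of $\phi$ with values in $[1/2,3/2]$, and put
\[\CQ_2=\mathcal T\cup\{Q^\theta:\theta_0=0,\ \sup\nolimits_j|\theta_j|\le1/2\}.\]
This contains the stated tilts. Its log-likelihood ratios are bounded, so the argument above shows that it is a GCD class if $\beta<1/2$. Since $\phi$ takes three values, on $\mathcal T$ we have $|P_Nf_Q|\lesssim N^{-1/2}\|f_Q\|$ and, with probability tending to one, $P_Nf_Q^2\ge\|f_Q\|^2/2$. Hence
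\[\sup_{\mathcal T}\{\ell(Q)+N\|f_Q\|^2/16\}=O_P(1),\]
and $\CQ_2$ has rate $N^\beta$. As $\alpha(P)\ge M\log(3/2)$, every $Q\in\mathcal T$ satisfies
\[Q\phi-\frac{\alpha(Q)}k\le\|f_Q\|-\frac{N\|f_Q\|^2}{16k}-\frac{cN^\beta}{k}\le\frac{4k}N-\frac{cN^\beta}k\]
with probability tending to one. This is negative in the stated range of $k$. The remaining measures, which include the MLE, have $Q\phi=0$. This proves (ii).

For the last statement, take $\beta=2/3$, $B_0=0$ and $B_j=j^{-1/2}/2$ for $j\ge1$. Put
\[\CQ_3=\{Q^\theta:-B_j/2\le\theta_j\le B_j\},\qquad\phi(j,y)=yI_{\{j\ge1\}}.\]
As $B_j\sqrt{m_j}\asymp j^{-5/4}$, this is a GCD class, and by \eqref{eq:box} it has rate $N^{2/5}$. The restrictions of $\phi$ to finitely many cells belong to $\CH$, so $\phi\in\overline\CH$.

We have $\hat Q\phi=\sum m_j\hat\theta_j$, where $\hat\theta_j$ is the point of $[-B_j/2,B_j]$ nearest to $S_j/n_j$ (we take $0$ in empty cells). Given the counts, the $S_j$ are independent and symmetric. So $\hat\theta_j$ has conditional mean at least $\frac12B_jP(S_j\ge n_jB_j\,|\,n_j)$ when $n_j>0$. By Chernoff's bound, with probability tending to one, $n_j\asymp B_j^{-2}\asymp N^{2/5}$ for all $j\in[N^{2/5},2N^{2/5}]$. For these $j$ the conditional probabilities are bounded below, by the central limit theorem. The conditional mean of $\hat Q\phi$ is therefore at least $cN^{-2/5}$. Its conditional variance is at most $\sum m_j^2I_{\{n_j>0\}}/n_j$, which has expectation at most $2/N$. This proves the lower bound. By Corollary \ref{cor:wilks}, $\mathcal I_N$ lies within $O_P(N^{-1/2})$ of $\hat Q\phi$, so its coverage tends to zero.
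\end{proof}

\begin{remark}
In $\CQ_3$, restricting $\phi$ to the cells $j\le s^{-4/3}$ gives $\kappa(s)=O(s^{1/3})$, so $\epsilon_N\kappa(\epsilon_N)=O(N^{-2/5})$. The general remainder in Theorem \ref{thm:main}(iii) is thus also attained. The family $\CQ_1$ shows that the condition $N\pi_N/a_N\to\infty$ in part (ii) is needed when $a_N=N^\beta$ with $\beta\ge1/2$. We have not settled whether it can be relaxed for smaller rates, where the charges it excludes are below the sampling error.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We may assume $\alpha(Q)<\infty$, and we omit $Q$ from the notation. As is usual for convex families (see \cite{vdG93}), we use the midpoint $(P+Q)/2\in\CQ$, whose likelihood ratio is $\bar r=1/(1-v)$. Since $v\le\log\bar r$,
\begin{equation}\label{eq:onesided}
NP_Nv\le\alpha(P)\quad\text{for all }Q\in\CQ.
\end{equation}
Since $r/\bar r^2=1-v^2$,
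\[D:=-P_N\log(1-v^2)=2P_N\log\bar r-P_N\log r\le\frac{\alpha(P)+\alpha(Q)}N\lesssim e.\]
Comparing power series in $v$ gives $|\log r-2v|\le-\log(1-v^2)$, which proves the first bound. As $|P_N\log r|\lesssim e$ and $P_Nv^2\le D$, we also have
\begin{equation}\label{eq:small}
|P_Nv|+P_Nv^2+\Delta\lesssim e.
\end{equation}

Independently for each $n$, keep $X_n$ with probability $(1-\psi(X_n))/2$, and otherwise replace it by a fresh draw from the density $(1+\psi)p$. The resulting variables $X_n'$ are iid with density $\frac12(1-\psi)p+\frac12(1+\psi)p=p$. For fixed $Q$, given the original sample, $N^{-1}\sum_nv(X_n')$ has mean
\[\mu=\tfrac12\big\{P_Nv-P_N(\psi v)+(1+P_N\psi)(Pv+P(\psi v))\big\}\]
and variance at most $\tau^2=(P_Nv^2+2\Delta)/N$.

Fix $\eta>0$. For some $C$ and all large $N$, there is a measurable set of samples, of probability at least $1-\eta$, on which all $p(X_n)>0$ and $\alpha(P)\le Ca_N$. By Markov's inequality, outside a set of original samples of probability $2\eta$, the new sample lies in this set with conditional probability greater than $1/2$. Fix such an original sample, and any $Q$. By Cantelli's inequality, $N^{-1}\sum v(X_n')\ge\mu-\tau$ with conditional probability at least $1/2$. The two events intersect, so \eqref{eq:onesided} for the new sample gives
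\[\mu\le Ca_N/N+\tau\le(C+1)a_N/N+P_Nv^2+2\Delta.\]
The exceptional set does not depend on $Q$, so $\mu\lesssim e$ by \eqref{eq:small}. Using \eqref{eq:v},
\[\begin{split}
P(\psi v)-P_N(\psi v)&=2\mu-P_Nv-(1+P_N\psi)Pv-(P_N\psi)P(\psi v)\\
&\le2\mu+|P_Nv|+2\Delta+(P_N\psi)^2\lesssim e,
\end{split}\]
since $(P_N\psi)^2=O_P(1/N)$. The same argument applies to $-\psi$, and \eqref{eq:v} then gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
We expand in the Hermite polynomials $\He_i$, as in \cite{AGM,ZV}. For $f=f_Q$ we have $f=\sum_{i\ge1}c_ie_i$, where
\[e_i=\frac{\gn\,\He_i}{p\sqrt{i!}},\qquad c_i=\frac{\int u^i\,d(G-G_0)}{\sqrt{i!}}=\frac{P(f\He_i)}{\sqrt{i!}},\qquad Pe_i=0.\]
The assumption on $G_0$ gives $c\le p/\gn\le e^{R|x|}$ for some $c>0$. Gaussian hypercontractivity bounds the $L^{2a}(\gn)$ norm of $\He_i$ by $(2a-1)^{i/2}\sqrt{i!}$. By Cauchy--Schwarz, the $L^a(P)$ norms of $\He_i/\sqrt{i!}$ and of $e_i$ are thus at most $C_a^i$, for each $1\le a<\infty$. In particular,
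\[|c_i|\le\min\{C^i\|f\|,\ 2R^i/\sqrt{i!}\}\le\omega_i\|f\|^{9/10},\qquad\omega_i=C_0^i(i!)^{-1/20}.\]
The $\omega_i$ decay faster than any geometric sequence. Taking expectations termwise, both $\sum_i\omega_i|P_Ne_i|$ and $\sum_{i,j}\omega_i\omega_j|(P_N-P)(e_ie_j)|$ are $O_P(N^{-1/2})$, and $\sum_i\omega_i|e_i|$ has all moments. Moreover
\[|\log(1+f)-f+f^2/2|\le|f|^3\max\{1,1/r_Q\}\le Ce^{2R|x|}|f|^3.\]
Hence, uniformly over $\CQ$, we have $|P_Nf|\lesssim N^{-1/2}\|f\|^{9/10}$ and
\[\ell(Q)/N=P_Nf-\|f\|^2/2+O_P\big(N^{-1/2}\|f\|^{9/5}+\|f\|^{27/10}\big).\]
For $\|f\|\le N^{-9/20}$, this gives the stated expansion and $\ell(Q)\lesssim N^{1/10}$.

Given $\eta>0$, it also gives $\delta>0$ such that, for large $N$ and with probability at least $1-\eta$, $\ell(Q)/N\le-\|f\|^2/4$ whenever $N^{-9/20}\le\|f\|\le\delta$. Concavity along segments from $P$ then gives $\ell(Q)/N\le-\delta\|f\|/4$ for $\|f\|>\delta$. This locates the MLE. As $\alpha(Q)\ge-\ell(Q)$ and $\Delta(Q)\le\min\{\|f\|,\|f\|^2\}$, it also proves the rate.
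\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:svd}]
The functions $\gn(\cdot-u)/p$ are bounded in $L^2(P)$, locally uniformly in complex $u$. So $T$ is Hilbert--Schmidt and each $T\psi$ is entire. For $Z$ standard normal, $(T\psi)^{(i)}(u)=E[\psi(u+Z)\He_i(Z)]$. Parseval's identity under $N(u,1)$, integrated in $u$, gives
\begin{equation}\label{eq:parseval}
\langle\psi,\chi\rangle=\int\sum_{i\ge0}\frac{(T\psi)^{(i)}(u)\,(T\chi)^{(i)}(u)}{i!}\,dG_0(u).
\end{equation}
In particular $T$ is injective.

Suppose $\|\psi\|\le1$ and $\|T\psi\|_{L^2(\Theta)}\le\lambda$, and put $m=L(\lambda)$. By \eqref{eq:parseval}, there is $u_0\in\Theta$ with $|(T\psi)^{(l)}(u_0)|\le\sqrt{l!}$ for all $l$. Subtract from $T\psi$ its Taylor polynomial of degree $m$ at $u_0$. For $i\le\sqrt m$, the $i$th derivative of the remainder is bounded on $\Theta$ by
\[\sum_{l>m}\frac{l^{\sqrt l}(1+2R)^l}{\sqrt{l!}}\le Ce^{-m}\le C\lambda.\]
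For a polynomial $\zeta$ of degree at most $m$ on $\Theta$, the inequalities of Nikolskii and Markov state that $\|\zeta\|_\infty\le Cm\|\zeta\|_{L^2(\Theta)}$ and $\|\zeta'\|_\infty\le Cm^2\|\zeta\|_\infty$. Applying them to the Taylor polynomial gives
\begin{equation}\label{eq:deriv}
\sup_\Theta|(T\psi)^{(i)}|\le Cm(Cm^2)^i\lambda,\qquad0\le i\le\sqrt m.
\end{equation}
The case $\psi=w_j$, $\lambda=\lambda_j$, $i=0$ is the bound on $g_j$.

Now let $\chi$ be a nonzero polynomial orthogonal to $w_1,\dots,w_{j-1}$, so that $\|T\chi\|_{L^2(\Theta)}\le\lambda_j\|\chi\|$, and put $m=L(\lambda_j)$. We expand $\|\chi\|^2$ by \eqref{eq:parseval}. By \eqref{eq:deriv} for $\psi=\chi/\|\chi\|$, the terms with $i\le\sqrt m$ contribute at most $\|\chi\|^2/2$ once $j$ is large, since then $\lambda_j\le e^{1-m}$ and $m$ is large. As $T(\chi')=(T\chi)'$, the expansion of $\|\chi'\|^2$ is the same series with its $i$th term multiplied by $i$. The other terms therefore contribute at most $m^{-1/2}\|\chi'\|^2$, and
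\[\|\chi\|\le\sqrt2\,m^{-1/4}\|\chi'\|.\]

Put $A\chi(x)=x\chi(x)-\chi'(x)$. Under $N(u,1)$, integration by parts gives
\[E[A\chi]=uE[\chi],\qquad E[(A\chi)^2]=E[\chi^2]+E[(\chi'+u\chi)^2].\]
The first identity says that $TA\chi(u)=uT\chi(u)$. The second, integrated against $G_0$, gives $\|\chi'\|\le(1+R)\|A\chi\|$. Therefore
\[\|TA\chi\|_{L^2(\Theta)}\le R\lambda_j\|\chi\|\le C\lambda_jm^{-1/4}\|A\chi\|.\]
Since $A$ raises degrees by one, these functions $A\chi$ span a subspace of codimension at most $j$ in the polynomials. The polynomials are dense in $L^2(P)$, as $P$ has exponential moments. The min--max principle gives $\lambda_{j+1}\le C\lambda_jm^{-1/4}$ for large $j$, and enlarging $C$ covers the remaining $j$.
\end{proof}

\end{document}
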